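\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand\bk{{\mathbf k}}
\newcommand\PP{{\mathbb P}}
\newcommand\VV{{\mathbb V}}
\newcommand\sV{{\mathscr V}}
\newcommand\sF{{\mathscr F}}
\newcommand\sH{{\mathscr H}}
\newcommand\sS{{\mathscr S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
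\newcommand\cY{{\mathcal Y}}
\newcommand\fg{{\mathfrak g}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\cEnd{{\mathcal End}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\let\ges\geqslant
\let\les\leqslant

\begin{document}

\title[Vector bundles which split along a general surface]
{Vector bundles on projective varieties which split along a general surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the restriction criterion of Horrocks to all smooth projective varieties in characteristic zero. A vector bundle which splits along a general linear surface section is a successive extension of line bundles, unless the variety is a quadric. On a quadric, it is a successive extension of irreducible homogeneous bundles, and each of these does occur.

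No cohomology vanishing or Noether--Lefschetz property is assumed. The result holds more generally for zero loci, of dimension at least two, of general sections of a globally generated bundle twisted by a very ample line bundle. It fails for curves.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle is called split when it is a direct sum of line bundles. By a theorem of Horrocks \cite{ho}, this property can be read off from a surface in projective space: a bundle on $\PP^n$ is split as soon as its restriction to a plane is split. The plane has the smallest possible degree, and the same plane serves for all bundles. The purpose of this article is to find what remains of this statement on an arbitrary smooth projective variety $X$ of dimension $n$.

The earlier extensions known to us impose conditions of one of three kinds. The first kind is cohomological. Bakhtary \cite{ba} restricts to ample divisors, assuming that $n\ges4$ and that $H^1$ and $H^2$ vanish for all line bundles on $X$. The second kind lets the test subvariety depend on the bundle $\sV$. In \cite[Section 3]{h1}, Halic uses the zero locus of a section of a bundle $\cN$ which is ample enough with respect to $\cEnd(\sV)$. The third kind bounds the codimension, and gives the result closest to ours. Halic proves in \cite[Section 4]{h1} that, if $\sV$ splits along the zero locus $Y$ of a very general section of an ample, globally generated bundle, then $\sV$ is a successive extension of line bundles, under numerical assumptions which include $\dim Y\ges(2n+1)/3$. He leaves open whether this bound can be improved. Further criteria, for partially ample subvarieties, for divisors and for certain homogeneous varieties, are in \cite{h2,h3,h4,ot}. Reflexive sheaves on $\PP^n$ are treated in \cite{ay}, and a recent numerical criterion on toric varieties is given in \cite{yu}.

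We show that \emph{surfaces are always enough}, and we determine the only exception. Let $X\subset\PP^M$ have dimension $n\ges3$, and suppose that $\sV$ splits along the general linear section of $X$ of dimension two. Then:
\begin{itemize}
\item[(i)] if $X$ is not a quadric, $\sV$ is a successive extension of line bundles;
\item[(ii)] if $X$ is a quadric, $\sV$ is a successive extension of irreducible homogeneous bundles.
\end{itemize}
Conversely, every irreducible homogeneous bundle on a quadric splits along these surfaces. In the case (i), $\sV$ itself splits whenever $H^1$ vanishes for all line bundles on $X$; without some such assumption it need not split.

The linear sections may be replaced by complete intersections of any degrees, or by zero loci of general sections of $\cN=\cG(1)$, with $\cG$ globally generated. The only numerical condition is $\dim Y\ges2$, and no new exceptions appear (cf.\ Theorem \ref{thm:main}). The summands of $\sV|_Y$ are \emph{not assumed} to come from $X$. This is part of the conclusion, and it holds even when the Noether--Lefschetz theorem fails, for instance for the hyperplane sections of a cubic threefold.

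We now describe the proof. Its frame is the infinitesimal method of Grauert--M\"ulich and Barth \cite{gm,bar}, \cite[Section II.2]{oss}: one moves $Y$ through a fixed point and differentiates the splitting. This produces sections of $T_{\PP}(-1)|_Y\otimes L$, where $L$ is a difference of two summands. In Section \ref{sct:fields} we classify all such sections with $\deg L\les0$. They come from constant vectors and from the rulings of a scroll, so the quadric surface, which has two rulings, is the only obstacle. Section \ref{sct:descent} contains a descent lemma and a gluing lemma. The latter adapts the gluing procedure of \cite[Section 4]{h1}, without using triple intersections. In Section \ref{sct:main} we prove (i), and we reduce zero loci to linear sections of an auxiliary quasi-projective variety. Section \ref{sct:quadric} deals with the quadrics, where we construct an action of the spin group on the graded pieces of $\sV$.

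The last section shows that curves cannot replace surfaces, and that non-trivial extensions do occur. The theorem has limits which should be stated: the section must be general, the characteristic must be zero, and we do not treat every ample, globally generated $\cN$. Nor does it bear on the existence of indecomposable bundles of small rank on $\PP^n$.


\section{The setting and the plan of the proof}\label{sct:setup}

\begin{notation}\label{not}
The ground field $\bk$ is algebraically closed, of characteristic zero. Varieties are irreducible, and $\PP(\VV)$ is the space of lines in the vector space $\VV$. We write $\sV_Y$ for the restriction of a sheaf $\sV$ to a subscheme $Y$.

Let $X\subset\PP(\VV)$ be a smooth projective variety of dimension $n\ges3$, and let $\cG$ be a globally generated vector bundle on $X$, of rank $\nu$, with $1\les\nu\les n-2$. We put
$$
\cN:=\cG(1),\qquad 
\Sigma:={\rm Image}\bigl(\VV^\vee\otimes\Gamma(X,\cG)\to\Gamma(X,\cN)\bigr).
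$$
The zero locus of $s\in\Sigma$ is denoted by $Y_s$.
\end{notation}

If $\cG$ is trivial, the $Y_s$ are the linear sections of $X$. If $\cG=\bigoplus\cO_X(d_i-1)$, with $d_i\ges1$, they are complete intersections of degrees $d_i$. Every vector bundle on $X$ has the form $\cG(1)$, with $\Sigma=\Gamma(X,\cN)$, after a sufficiently ample twist.

\begin{definition}
A sheaf is a \emph{successive extension} of vector bundles of a given type if it has a finite filtration whose quotients are of that type. In particular, it is locally free. We say that $\sV$ \emph{splits along the general} $Y_s$ if $\sV_{Y_s}$ splits for all $s$ in a Zariski dense subset of $\Sigma$.
\end{definition}

\begin{question}
Which vector bundles on $X$ split along the general $Y_s$?
\end{question}

We call $(X,\cN)$ \emph{exceptional} if $X$ is a quadric hypersurface in its linear span and $\cN\cong\cO_X(1)^{\oplus(n-2)}$. In this case $X=\Spin(n+2)/P$, and the \emph{irreducible homogeneous bundles} are those induced by the irreducible representations of $P$.

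\begin{theorem}\label{thm:main}
Let $\sV$ be a vector bundle on $X$ which splits along the general $Y_s$.
\begin{enumerate}
\item[\rm(i)] If $(X,\cN)$ is not exceptional, then $\sV$ is a successive extension of line bundles $\cL_1,\ldots,\cL_r$ on $X$, and $\sV_{Y_s}\cong\bigoplus_i(\cL_i)_{Y_s}$ for general $s$.
\item[\rm(ii)] If $(X,\cN)$ is exceptional, then $\sV$ is a successive extension of irreducible homogeneous bundles. Every irreducible homogeneous bundle splits along the general $Y_s$.
\end{enumerate}
\end{theorem}

Most of the proof concerns linear sections. We need them on varieties which are not necessarily complete.

\begin{notation}\label{not:Z}
Let $Z$ be a smooth, locally closed subvariety of a projective space, of dimension $m+c$, with $m\ges2$ and $c\ges1$. We assume that a general linear subspace $\Lambda$ of codimension $c$ is disjoint from $\bar Z\setminus Z$. By Bertini's theorem, there is a dense open subset $T$ of the Grassmannian such that
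$$Y_\Lambda:=\bar Z\cap\Lambda=Z\cap\Lambda$$
is a smooth projective variety of dimension $m$, for all $\Lambda\in T$. We shrink $T$ whenever convenient. For an \'etale morphism $T'\to T$, with $T'$ irreducible, let $\cY$ be the family of these varieties over $T'$, with the projections
$$T'\overset{\pi}{\longleftarrow}\cY\overset{q}{\longrightarrow}Z.$$
Both are smooth, and $\pi$ is projective. For $Y\subset\Lambda=\PP(U)$, we put 
$$\cQ_Y:=T_\Lambda(-1)|_Y=(U\otimes\cO_Y)/\cO_Y(-1).$$
The fibres of $q$ are \'etale over the Grassmannians of subspaces passing through a point, hence
\begin{equation}\label{eq:omega}
\Omega_{\cY/Z}|_Y\cong\cQ_Y^{\oplus c}
\end{equation}
for each fibre $Y$ of $\pi$. For any sheaf $\sV$ on $Z$, the pull-back $q^*\sV$ has a canonical, integrable, relative connection $\nabla:q^*\sV\to q^*\sV\otimes\Omega_{\cY/Z}$.

When we say that a reflexive sheaf on $Z$ splits along the general $Y_\Lambda$, we include the requirement that it be locally free along these subvarieties.
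\end{notation}

By the projective dimension theorem, a closed subset of $Z$ which is disjoint from some $Y_\Lambda$ has codimension at least $m+1\ges3$. We shall use this repeatedly.

\begin{lemma}\label{lm:spread}
Let $\sV$ be a reflexive sheaf on $Z$ which splits along $Y_\Lambda$ for a dense set of $\Lambda$. Then $T'$ can be chosen such that
\begin{equation}\label{eq:iso}
q^*\sV\cong\bigoplus_{j\in J}L_j^{\oplus m_j},
\end{equation}
where the line bundles $L_j$ on $\cY$ are pairwise non-isomorphic on every fibre of $\pi$.
\end{lemma}

\begin{proof}
Start with $T'=T$. After shrinking, $q^*\sV$ is locally free, and $\pi_*\cEnd(q^*\sV)$ is locally free and commutes with base change. On some fibre there is an endomorphism with pairwise distinct eigenvalues. Extend it over a neighbourhood in $T$. Its characteristic polynomial has coefficients in $\cO_T$, so it has distinct roots on an \'etale neighbourhood. The eigenspaces are line bundles. The locus where two of them are fibrewise isomorphic is closed. If it is a proper subset, we remove it. Otherwise the two differ by a line bundle on $T'$, which is trivial after shrinking.
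\end{proof}

\noindent{\bf Strategy.}\quad The proof of Theorem \ref{thm:main}(i) has three stages:
\begin{enumerate}
\item find a component of \eqref{eq:iso} which is preserved by $\nabla$;
\item show that it descends to a split subsheaf of $\sV$, and argue by induction on the rank;
\item realize the zero loci $Y_s$ as the linear sections of a vector bundle $Z$ over $X$.
\end{enumerate}


\section{The sections of $\cQ_Y\otimes L$, for line bundles $L$ of non-positive degree}\label{sct:fields}

In this section $Y\subset\PP(U)$ is any smooth projective variety of dimension $m\ges2$. Degrees are computed with respect to $\cO_Y(1)$.

A non-zero section $\theta\in\Gamma(Y,\cQ_Y\otimes L)$ is a homomorphism $L^{-1}\to\cQ_Y$. Pulling back the Euler sequence, we obtain
\begin{equation}\label{eq:R}
0\to\cO_Y(-1)\to\cR\to L^{-1}\to0,\qquad \iota:\cR\to U\otimes\cO_Y.
\end{equation}
Over the open set $Y^\circ:=\{\theta\neq0\}$, the map $\iota$ makes $\cR$ a sub-bundle of rank two. Thus $\theta$ attaches to each $y\in Y^\circ$ a line $\ell_y:=\PP(\cR_y)\subset\PP(U)$ passing through $y$.

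\begin{proposition}\label{prop:fields}
Assume that $\deg L\les0$, and let $\theta\in\Gamma(Y,\cQ_Y\otimes L)$ be non-zero. Then $\deg L=0$, and one of the following holds:
\begin{enumerate}
\item[\rm(a)] $L\cong\cO_Y$, and $\theta$ is the image of a vector in $U$;
\item[\rm(b)] $m=2$, and for general $y$ the line $\ell_y$ is contained in $Y$ and satisfies $L\cdot\ell_y=-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\it Claim 1.}\quad We have $\deg L=0$, and a general hyperplane contains none of the lines $\ell_y$.

For $h\in U^\vee$, consider the section $\tilde h:=h\circ\iota$ of $\cR^\vee$. In the sequence
$$0\to L\to\cR^\vee\to\cO_Y(1)\to0$$
it maps to $h|_Y$. So $\tilde h$ has no zeros outside $D:=Y\cap\{h=0\}$, and $\tilde h|_D$ is a section of $L_D$. The pairs $(y,h)$ with $h(y)=0$ form an irreducible variety which dominates $U^\vee$, and $\tilde h(y)\neq0$ for the general pair. Hence, for general $h$, the section $\tilde h|_D$ is non-zero, and $D$ is smooth and irreducible, of positive dimension. As $\deg L_D=\deg L\les0$, we deduce that $\deg L=0$ and that $\tilde h$ vanishes nowhere. This proves the claim.

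It follows that $Y\setminus Y^\circ$ has codimension at least two. Indeed, if $\theta$ vanished on a divisor $B$, then Claim 1 would fail for $L(-B)$.\smallskip

Let
$$\beta_y:T_yY\otimes\cR_y\to U/\cR_y,\qquad y\in Y^\circ,$$
be the differential of the map $y\mapsto\ell_y$ to the Grassmannian. Let $e$ be a local generator of $\cO_Y(-1)\subset\cR$. Then $\beta_y(\,\cdot\,,e)$ is the class of $de$ modulo $\cR_y$, so
\begin{equation}\label{eq:ker}
\Ker\beta_y(\,\cdot\,,e)=T_yY\cap T_y\ell_y
\end{equation}
has dimension at most one. In particular, $\beta_y(\,\cdot\,,e)\ne0$.\smallskip

\noindent{\it Claim 2.}\quad For every $y\in Y^\circ$, at least one of the following holds:
\begin{enumerate}
\item[(A)] $\beta_y(\,\cdot\,,v)=0$ for some non-zero $v\in\cR_y$;
\item[(B)] $\beta_y(t,\,\cdot\,)=0$ for all $t$ in a hyperplane of $T_yY$.
\end{enumerate}

The variety $I:=\{(y,h)\in Y^\circ\times U^\vee\mid\tilde h(y)=0\}$ is a vector bundle over $Y^\circ$. Its projection to $U^\vee$ is smooth at $(y,h)$ precisely when the derivative $d_y\tilde h:T_yY\to\cR_y^\vee$ is surjective. This derivative is the bilinear form $h\circ\beta_y$. By Claim 1, the projection is not dominant, so it is nowhere smooth. Therefore the forms $h\circ\beta_y$, with $h\in(U/\cR_y)^\vee$, make up a linear space of tensors of rank at most one in $T^\vee_yY\otimes\cR_y^\vee$. The elements of such a space have either their second or their first factor in common. This gives (A) or (B), respectively.\smallskip

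Suppose first that (B) fails at the general point. Then (A) determines a line in $\cR_y$, different from $\langle e\rangle$. Let $v$ be a local generator of it, regarded as a function with values in $U$. The condition (A) says that $dv=\alpha\,v+\gamma\,e$ for some $1$-forms $\alpha,\gamma$. Differentiating once more gives
$$\gamma\wedge de\equiv0\pmod{\cR}.$$
If $\gamma\neq0$, then $\beta_y(t,e)=0$ for all $t\in\Ker\gamma$; as also $\beta_y(t,v)=0$, the condition (B) holds, a contradiction. So $\gamma=0$, and the point $[v]\in\PP(U)$ is constant. All the lines $\ell_y$ pass through it.

Whenever the lines $\ell_y$ have a common point $[v]$, we are in the case (a). Indeed, the section of $\cQ_Y$ given by $v$ vanishes in at most one point, so $\theta=f\cdot v$ for some $f\in\Gamma(Y,L)$. Since $\deg L=0$, the section $f$ trivializes $L$.

It remains to treat the case where (B) holds at the general point and the lines have no common point. By \eqref{eq:ker} we have $m=2$, and the map $y\mapsto\ell_y$ has generic rank one. Its general fibre is thus a curve. The fibre through $y$ is contained in $\ell_y$, because each point lies on its own line. So it is a dense subset of $\ell_y$, and $\ell_y\subset Y$. The general line $\ell=\ell_y$ avoids the finite set $Y\setminus Y^\circ$, hence $\cR_\ell$ is a constant sub-bundle of $U\otimes\cO_\ell$. Now \eqref{eq:R} yields $L\cdot\ell=-1$.
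\end{proof}

\begin{corollary}\label{cor:source}
Assume that $Y$ is not a quadric surface. Let $L_j$, $j\in J$, be a finite, non-empty family of pairwise non-isomorphic line bundles on $Y$. Then there is $i\in J$ such that
$$\Gamma(Y,\cQ_Y\otimes L_i^{-1}\otimes L_j)=0\quad\text{for all }j\neq i.$$
\end{corollary}

\begin{proof}
If the case (b) does not occur on $Y$, any $L_i$ of maximal degree will do. Otherwise $Y$ is a surface covered by lines. It is not a plane, since it has a non-trivial line bundle of degree zero. Classically, the only smooth surfaces with two lines through the general point are the plane and the quadric. So there is a unique line $\ell\subset Y$ through the general point. Among the $L_j$ of maximal degree, choose $L_i$ with $L_i\cdot\ell$ minimal. For $j\neq i$, the bundle $L_i^{-1}\otimes L_j$ has non-positive degree and satisfies neither conclusion of Proposition \ref{prop:fields}.
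\end{proof}

\begin{corollary}\label{cor:Q2}
Let $Y\cong\PP^1\times\PP^1$ be a quadric in $\PP(U)=\PP^3$, and let $a+b\les0$. Then $\Gamma(Y,\cQ_Y\otimes\cO(a,b))=0$, with the following exceptions:
\begin{enumerate}
\item[\rm(i)] for $(a,b)=(0,0)$, the space is $U$;
\item[\rm(ii)] for $(a,b)=\pm(1,-1)$, it is spanned by one section, whose lines $\ell_y$ form a ruling of $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:fields}. The two sections in (ii) correspond to the two summands of $T_Y(-1)\subset\cQ_Y$.
\end{proof}


\section{Descent and gluing along linear sections}\label{sct:descent}

We return to Notation \ref{not:Z}. The first lemma is the usual descent lemma of the Grauert--M\"ulich method, except that we allow the base change $T'\to T$.

\begin{lemma}\label{lm:descent}
Let $\sV$ be a reflexive sheaf on $Z$, with $q^*\sV$ locally free. Let $\sS\subset q^*\sV$ be a sub-bundle preserved by $\nabla$. Then $\sS=q^*\sF$ for a saturated, hence reflexive, subsheaf $\sF\subset\sV$. The sheaves $\sF$ and $\sV/\sF$ are locally free on $q(\cY)$.
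\end{lemma}

\begin{proof}
First we show that $\bk(Z)$ is algebraically closed in $\bk(\cY)$. Let $Z'\to\bar Z$ be the normalization of $\bar Z$ in the algebraic closure of $\bk(Z)$ in $\bk(\cY)$. Since $\cY$ is normal, $q$ lifts to $\cY\to Z'$. So the finite morphism $Z'\to\bar Z$ has a section over the general $Y_\Lambda$. On the other hand, the preimage of the general $\Lambda$ in $Z'$ is irreducible, by Bertini's theorem \cite[Theorem 3.3.1]{la}. Thus it equals the image of the section. It follows that $Z'\to\bar Z$ is generically injective, hence birational.

Choose a basis of the generic fibre of $\sV$ over $\bk(Z)$, and write a basis of the generic fibre of $\sS$ in reduced echelon form. As $\sS$ is preserved by $\nabla$, the entries are annihilated by all the derivations of $\bk(\cY)$ over $\bk(Z)$. So they are algebraic over $\bk(Z)$, and therefore belong to it. They define a saturated subsheaf $\sF\subset\sV$. Since $q$ is smooth, $q^*\sF$ is saturated in $q^*\sV$. It agrees generically with $\sS$, so it equals $\sS$. The last statement follows by faithfully flat descent.
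\end{proof}

\begin{lemma}\label{lm:glue}
Let $\sH$ be a reflexive sheaf on $Z$ which is locally free and trivial along the general $Y_\Lambda$. Then $\sH$ is trivial, and $\Gamma(Z,\sH)\to\Gamma(Y_\Lambda,\sH_{Y_\Lambda})$ is bijective.
\end{lemma}

\begin{proof}
We may assume that the hypothesis holds for all $\Lambda\in T$. Fix $\Lambda_0\in T$ and $o\in Y_{\Lambda_0}$, and put
$$B:=\{(z,\Lambda)\in Z\times T\mid o,z\in\Lambda,\ z\neq o\}.$$
This is an open subset of a Grassmann bundle over $Z\setminus\{o\}$. Its image $Z_0\subset Z$ is open and contains $Y_{\Lambda_0}\setminus\{o\}$. Every divisor of $Z$ meets $Y_{\Lambda_0}$ in positive dimension, so $Z\setminus Z_0$ has codimension at least two.

For $\Lambda\ni o$, the bundle $\sH_{Y_\Lambda}$ has a unique trivialization by its fibre $\sH(o)$ which is the identity at $o$. By base change, these trivializations form an isomorphism $\varphi$ from $\sH(o)\otimes\cO_B$ to the pull-back of $\sH$ to $B$.

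We claim that $\varphi(z,\Lambda):\sH(o)\to\sH(z)$ does not depend on $\Lambda$. Suppose that $\Lambda,\Lambda'$ contain $o$ and $z$, and lie in a pencil; that is, $\Lambda\cap\Lambda'$ is a hyperplane in $\Lambda$. Then $Y_\Lambda\cap Y_{\Lambda'}$ is projective and connected, because $m\ges2$. On its reduction, the two trivializations differ by a constant matrix, which is the identity at $o$. Hence $\varphi(z,\Lambda)=\varphi(z,\Lambda')$. The tangent directions of the pencils span every tangent space of a Grassmannian. So $\varphi(z,\cdot\,)$ has zero differential on the irreducible fibre of $B$ over $z$, and the claim follows.

Thus $\varphi$ descends to a trivialization of $\sH$ over $Z_0$, which extends to $Z$ by reflexivity. Finally, a regular function on $Z$ is constant on each $Y_\Lambda$ through $o$, so $\Gamma(Z,\cO_Z)=\bk$. This gives the statement about sections.
\end{proof}

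\begin{corollary}\label{cor:isotypic}
Let $\sF$ be a reflexive sheaf on $Z$ which splits along the general $Y_\Lambda$, with all the summands isomorphic to each other. Then $\sF$ splits.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lm:glue} to $\cEnd(\sF)$. The restriction $\Gamma(Z,\cEnd\,\sF)\to\Gamma(Y_\Lambda,\cEnd\,\sF_{Y_\Lambda})$ is an isomorphism of algebras, so the idempotents lift. Hence $\sF$ is a direct sum of reflexive sheaves of rank one. These are invertible, since $Z$ is smooth.
\end{proof}

The next lemma supplies the inductive step.

\begin{lemma}\label{lm:ext}
Let $\sF\subset\sV$ be as in Lemma \ref{lm:descent}, and put $\sV':=(\sV/\sF)^{\vee\vee}$. If $\sF$ and $\sV'$ are locally free, then $\sV$ is an extension of $\sV'$ by $\sF$.
\end{lemma}

\begin{proof}
The statement holds over the open set $Z_1:=q(\cY)$. Its complement has codimension at least three in the smooth variety $Z$. So the local cohomology of $\sV'^\vee\otimes\sF$ along the complement vanishes in degrees at most two, and
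$$\Ext^1_Z(\sV',\sF)\cong\Ext^1_{Z_1}(\sV',\sF).$$
Thus there is an extension on $Z$ whose middle term agrees with $\sV$ over $Z_1$. Both sheaves are reflexive, so they are isomorphic.
\end{proof}


\section{The criterion: splitting along the zero loci of general sections of $\cN$}\label{sct:main}

\begin{proposition}\label{prop:linear}
In Notation \ref{not:Z}, assume that the $Y_\Lambda$ are not quadric surfaces. Let $\sV$ be a reflexive sheaf on $Z$ which splits along the general $Y_\Lambda$. Then $\sV$ is a successive extension of line bundles, whose restrictions to the general $Y_\Lambda$ are the summands of $\sV_{Y_\Lambda}$.
\end{proposition}

\begin{proof}
We use induction on the rank. Take the decomposition \eqref{eq:iso}, and apply Corollary \ref{cor:source} to one fibre of $\pi$. By semi-continuity, after shrinking $T'$, there is an index $i$ such that
$$\Gamma(Y,\cQ_Y\otimes L_i^{-1}\otimes L_j)=0\quad\text{for all }j\neq i\text{ and all the fibres }Y.$$
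Let $\sS:=L_i^{\oplus m_i}$. The connection induces an $\cO_\cY$-linear map
$$\sS\to(q^*\sV/\sS)\otimes\Omega_{\cY/Z}.$$
By \eqref{eq:omega}, it vanishes on every fibre, so it is zero. Lemma \ref{lm:descent} gives $\sF\subset\sV$ with $q^*\sF=\sS$, and $\sF$ splits by Corollary \ref{cor:isotypic}. The sheaf $\sV':=(\sV/\sF)^{\vee\vee}$ satisfies $q^*\sV'\cong\bigoplus_{j\neq i}L_j^{\oplus m_j}$, so the induction hypothesis applies to it. We conclude by Lemma \ref{lm:ext}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $W:=\Gamma(X,\cG)$ and $\cK:=\Ker(W\otimes\cO_X\to\cG)$. Define
$$
Z:=\bigl\{[v:w]\in\PP(\VV\oplus W)\ \big|\ v\neq0,\ [v]\in X,\ w\in\cK([v])\bigr\}.
$$
The projection $\rho:Z\to X$ identifies $Z$ with the total space of $\cK(1)$. So $Z$ is a smooth variety of dimension $n-\nu+\dim W$, and it is closed in $\PP(\VV\oplus W)\setminus\PP(W)$.

The graphs $\Lambda_\sigma$ of the linear maps $\sigma:\VV\to W$ form a dense open set of subspaces of codimension $\dim W$, and they are disjoint from $\PP(W)$. Thus $Z$ is as in Notation \ref{not:Z}, with $m=n-\nu$. Moreover, $\rho$ maps $Z\cap\Lambda_\sigma$ isomorphically, and linearly, onto the zero scheme of the composition
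$$\cO_X(-1)\to\VV\otimes\cO_X\overset{\sigma}{\to}W\otimes\cO_X\to\cG.$$
This is $Y_s$, where $s$ is the image of $\sigma$ under the surjection $\VV^\vee\otimes W\to\Sigma$. Consequently $\rho^*\sV$ splits along the general $Y_\Lambda$.\smallskip

\noindent{\it Case 1: the general $Y_s$ is not a quadric surface.}\quad By Proposition \ref{prop:linear}, $\rho^*\sV$ is a successive extension of line bundles. They have the form $\rho^*\cL_i$, because $\Pic(Z)=\Pic(X)$, and they restrict to the summands of $\sV_{Y_s}$. Now restrict the filtration to the zero section of $Z$.\smallskip

\noindent{\it Case 2: the general $Y_s$ is a quadric surface.}\quad Then $\nu=n-2$ and, for the hyperplane class $H$,
$$2=c_\nu(\cG(1))\cdot H^2=\deg X+\sum_{i=1}^{\nu}c_i(\cG)\cdot H^{n-i}.$$
All the terms are non-negative. If $\deg X=2$, then $c_1(\cG)\cdot H^{n-1}=0$, so the globally generated bundle $\cG$ is trivial and the pair is exceptional. Hence $X=\PP^n$ is a linear space. Then $\cG$ is non-trivial, so $c_1(\cG)=1$, and $\cG$ has splitting type $(1,0,\ldots,0)$ on every line. Uniform bundles of rank less than $n$ on $\PP^n$ split \cite{sa}, so $\cN\cong\cO(2)\oplus\cO(1)^{\oplus(n-3)}$.

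By Lemma \ref{lm:spread}, $\sV_{Y_s}$ splits for $s$ in a dense open set. Thus, for a general $\PP^3\subset\PP^n$, the bundle $\sV_{\PP^3}$ splits along the general quadric. Apply Proposition \ref{prop:linear} to the second Veronese embedding of $\PP^3$, whose hyperplane sections have degree eight. We find that $\sV_{\PP^3}$ is a successive extension of line bundles, so it splits. Then $\sV$ splits, by \cite{ho}.
\end{proof}

\begin{corollary}\label{cor:split}
Assume that $(X,\cN)$ is not exceptional and that $\sV$ splits along the general $Y_s$. Then $\sV$ splits in each of the following situations:
\begin{enumerate}
\item[\rm(i)] $H^1(X,\cL)=0$ for all $\cL\in\Pic(X)$;
\item[\rm(ii)] the general $Y_s$ is not a surface covered by lines, and all the summands of $\sV_{Y_s}$ have the same degree.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), all the extensions of line bundles are trivial. In (ii), Proposition \ref{prop:fields} shows that every component of the decomposition \eqref{eq:iso} for $\rho^*\sV$ is preserved by $\nabla$. So each one descends to a split subsheaf $\sF_j\subset\rho^*\sV$. The map $\bigoplus_j\sF_j\to\rho^*\sV$ is an isomorphism over $q(\cY)$, hence over $Z$. Restrict it to the zero section.
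\end{proof}

\begin{example}
The condition (i) holds for the smooth complete intersections of dimension at least three, and for the Fano manifolds of Picard number one and dimension at least three. So, on any of these varieties, embedded otherwise than as a quadric, a vector bundle splits if and only if it splits along the general linear surface section. The same is true for the partial flag varieties considered in \cite[Section 6]{h1}.

For a smooth cubic threefold, the test surfaces are cubic surfaces, of Picard number seven. A vector bundle on the threefold which restricts to \emph{any} sum of line bundles on the general one is isomorphic to $\bigoplus\cO(a_i)$.
\end{example}


\section{Splitting along quadric surfaces}\label{sct:quadric}

Here $Z=X\subset\PP(\VV)$ is a smooth quadric of dimension $n\ges3$, with $\dim\VV=n+2$. The subspaces are $\Lambda=\PP(U)$, where $U\subset\VV$ is non-degenerate of dimension four, and $Y=Y_\Lambda\cong\PP^1\times\PP^1$. Let $Y_1$ be the first-order thickening of $Y$ in $X$, and let $E:=\VV/U$.

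The tangent space of $T$ at $\Lambda$ is $\Hom(U,E)$, and the relative tangent space of $q$ at $y\in Y$ is the subspace $\Hom(U/y,E)$. Dually, we have the exact sequence
\begin{equation}\label{eq:euler}
0\to E^\vee\otimes\cO_Y(-1)\to\Omega_{T}(\Lambda)\otimes\cO_Y\to\Omega_{\cY/X}|_Y=E^\vee\otimes\cQ_Y\to0.
\end{equation}
Its first map is the one induced by $q$ between the conormal bundles of $Y$ in $X$ and in $\cY$. By Corollary \ref{cor:Q2}(i), we have $\pi_*\Omega_{\cY/X}=\Omega_{T'}$.

The main point is that the only obstruction to extending a section is of first order.

\begin{lemma}\label{lm:first}
Let $\sH$ be a reflexive sheaf on $X$ which splits along the general $Y$, with summands of the form $\cO(a,-a)$. Then, for general $Y$, every section of $\sH_Y$ which extends to $Y_1$ extends to $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:spread}, we may write $q^*\sH=\pi^*\cA\oplus\sH'$, where $\cA=\pi_*q^*\sH$ and $\sH'$ collects the summands with $a\neq0$. For a local section $\sigma$ of $\cA$, decompose
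$$\nabla\sigma=D\sigma+\psi(\sigma),\qquad D\sigma\in\cA\otimes\Omega_{T'},\quad\psi(\sigma)\in\pi_*(\sH'\otimes\Omega_{\cY/X}).$$
Then $D$ is a connection on $\cA$, and $\psi$ is $\cO_{T'}$-linear. After shrinking $T'$, the direct images commute with base change and $\cA_0:=\Ker\psi$ is a sub-bundle.\smallskip

\noindent{\it Claim.}\quad $\cA_0$ is preserved by $D$.

Let $\sigma$ be a local section of $\cA_0$, so $\nabla\sigma=D\sigma$. The $\sH'$-component of the identity $\nabla\nabla\sigma=0$ reads, at a point $y$ of a fibre $Y$:
\begin{equation}\label{eq:sym}
\psi(D_u\sigma)(v)=\psi(D_v\sigma)(u),\qquad\forall\,u,v\in\Hom(U/y,E).
\end{equation}
By Corollary \ref{cor:Q2}, on this fibre $\psi$ has only two components $\psi_+$ and $\psi_-$, corresponding to $a=1$ and $a=-1$. Consider $\psi_+$. Let $M$ be the multiplicity space of $\cO(1,-1)$ in $\sH_Y$, let $\ell_y$ be the line through $y$ of the corresponding ruling, and let $e_y\in U/y$ span its direction. By the same corollary, $\psi_+(\tau)$ is given by a linear map $\bar\psi(\tau):E\to M$, independent of $y$:
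$$\psi_+(\tau)(v)=\bar\psi(\tau)\bigl(v(e_y)\bigr),$$
after trivializing $\cO(1,-1)$ at $y$ suitably.

Take $u\in\Hom(U,E)$ which vanishes on $\ell_y$. Then the $\psi_+$-component of the right-hand side of \eqref{eq:sym} is zero. As $v(e_y)\in E$ is arbitrary, we obtain $\bar\psi(D_u\sigma)=0$. Two lines of the same ruling are disjoint, so the maps $u$ which vanish on some line of the ruling span $\Hom(U,E)$. Hence $\psi_+(D_u\sigma)=0$ for all $u$. The same argument applies to $\psi_-$, and the claim is proved.\smallskip

Thus $\pi^*\cA_0$ is preserved by $\nabla$. By Lemmas \ref{lm:descent} and \ref{lm:glue}, it descends to a trivial subsheaf of $\sH$, and the sections of $\sH_Y$ which lie in the fibre of $\cA_0$ extend to $X$.

Finally, suppose that $\sigma_0\in\Gamma(Y,\sH_Y)$ extends to $\sigma_1$ on $Y_1$. Choose a local section $\sigma$ of $\cA$ through $\sigma_0$. On the first-order thickening of $Y$ in $\cY$, the difference $\sigma-q^*\sigma_1$ is an element of $\Gamma(Y,\sH_Y)\otimes\Omega_T(\Lambda)$. Sections pulled back from $X$ are annihilated by $\nabla$, so $\nabla\sigma|_Y$ is the image of this element. It has no component in $\sH'$, because $\Gamma(Y,\sH'_Y)=0$. Hence $\sigma_0$ lies in the fibre of $\cA_0$.
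\end{proof}

The group $\Spin(U)\cong{\rm SL}_2\times{\rm SL}_2$ acts on $\VV=U\oplus U^\perp$, trivially on the second summand. It preserves $Y$ and $Y_1$.

\begin{proposition}\label{prop:homog}
Let $\sF$ be a reflexive sheaf on $X$ which splits along the general $Y$, with all the summands of the same degree. Then $\sF$ is a $\Spin(\VV)$-equivariant vector bundle.
\end{proposition}

\begin{proof}
Choose $T'$ such that $q^*\sF$ splits, and let $Y$ be a general fibre. The summands of $\cEnd(\sF_Y)$ have the form $\cO(a,-a)$. We make $\sF_Y$ equivariant under $\Spin(U)$, using the natural action on each summand.\smallskip

\noindent{\it Claim 1.}\quad The family $g^*\sF_{Y_1}$, $g\in\Spin(U)$, is isomorphic to the constant family.

The projection $\VV\to U$ induces an equivariant retraction $r:Y_1\to Y$. The extensions of $\sF_Y$ to a vector bundle on $Y_1$ are classified by $H^1(Y,\cEnd(\sF_Y)(-1))\otimes E^\vee$, the origin being $r^*\sF_Y$. Let $\kappa$ be the class of $\sF_{Y_1}$. The classification holds in families over an affine base, so it is enough to prove that $\kappa$ is invariant.

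Pull $\sF_{Y_1}$ back to the first-order thickening of $Y$ in $\cY$. The result is a direct sum of line bundles. Since $H^1(Y,\cO_Y)=0$, it is the trivial extension of $\sF_Y$ with respect to the retraction $r\circ q$. So $\kappa$ maps to zero under the first map of \eqref{eq:euler}. It therefore comes from $\Gamma(Y,\cEnd(\sF_Y)\otimes\cQ_Y)\otimes E^\vee$. By Corollary \ref{cor:Q2}, only the summands $\cO(a,-a)$ with $|a|\les1$ contribute to $\kappa$. The corresponding cohomology groups are
$$H^1(\cO(-1,-1))=0,\qquad H^1(\cO(0,-2))\cong\bk,\qquad H^1(\cO(-2,0))\cong\bk.$$
The group $\Spin(U)$ acts trivially on them, on the multiplicity spaces, and on $E$. This proves the claim.\smallskip

Let $X^\circ\supset Y$ be the open set where $\sF$ is locally free, and let $\fg:=\so(\VV)$. Pull back the Atiyah extension of $\sF$ by the surjection $\fg\otimes\cO_X\to T_X$. We obtain, over $X^\circ$,
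\begin{equation}\label{eq:atiyah}
0\to\cEnd(\sF)\to\sH\to\fg\otimes\cO\to0,
\end{equation}
and we extend $\sH$ to a reflexive sheaf on $X$. We recall the meaning of this sequence. An element $\xi\in\fg$ and a closed subscheme $S\subset X^\circ$ define a morphism $S\times\Spec\bk[\varepsilon]/(\varepsilon^2)\to X^\circ$. The pull-back of $\sF$ is a trivial deformation of $\sF_S$ if and only if $\xi$ lifts to $\Gamma(S,\sH_S)$. A lifting over $X^\circ$ is a $\bk$-linear operator $\delta$ on $\sF$ such that $\delta(f\sigma)=\xi(f)\sigma+f\delta(\sigma)$.\smallskip

\noindent{\it Claim 2.}\quad The map $\Gamma(X^\circ,\sH)\to\fg$ is surjective.

For every $\xi\in\fg$, the deformation of $\sF_Y$ defined by $\xi$ is induced from $q^*\sF$. So it is a direct sum of line bundles, and it is trivial because $H^1(Y,\cO_Y)=0$. Hence \eqref{eq:atiyah} splits on the general $Y$, and $\sH$ satisfies the hypothesis of Lemma \ref{lm:first}.

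By Claim 1, every $\xi\in\so(U)$ lifts to a section of $\sH$ over $Y_1$. By Lemma \ref{lm:first}, the restriction of this section to $Y$ extends to $X$. The image of the extension in $\Gamma(X^\circ,\fg\otimes\cO)=\fg$ is $\xi$. The subalgebras $\so(U)$, for general $U$, span $\fg$, so the claim follows.\smallskip

The operators $\delta$ extend to $X$, since $\sF$ is reflexive. They form a finite dimensional Lie algebra which surjects onto the semi-simple algebra $\fg$. By Levi's theorem the surjection splits, so $\fg$ acts on $\sF$. It then acts on the finite dimensional spaces $\Gamma(X,\sF(t))$, $t\in\mathbb Z$, compatibly with the multiplication by linear forms. These actions integrate to the simply connected group $\Spin(\VV)$. Thus $\sF$ is an equivariant sheaf on a homogeneous space, and in particular it is locally free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
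We may replace the ambient space by the span of $X$. We prove the first statement for reflexive sheaves, by induction on the rank. In \eqref{eq:iso}, let $\sS$ be the sum of all the components of maximal degree on the fibres. By \eqref{eq:omega} and Corollary \ref{cor:Q2}, it is preserved by $\nabla$, so it descends to $\sF\subset\sV$. By Proposition \ref{prop:homog}, $\sF$ is induced by a representation of $P$. A composition series of this representation exhibits $\sF$ as a successive extension of irreducible homogeneous bundles. The same holds for $(\sV/\sF)^{\vee\vee}$, by induction, and we conclude by Lemma \ref{lm:ext}.

For the second statement, let $P$ be the stabilizer of $y\in Y$. The stabilizer of $y$ in $\Spin(U)$ is a Borel subgroup $B$. The unipotent radical of $B$ acts trivially on $y$ and on $y^\perp/y$, so it lies in the unipotent radical of $P$. Therefore it acts trivially on every irreducible representation of $P$. The restriction of such a representation to $B$ is a direct sum of characters, so the induced bundle splits on $Y=\Spin(U)/B$.
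\end{proof}

The spinor bundles and the tangent bundle of $X$ are irreducible homogeneous and do not split. As $H^1(X,\cO_X(t))=0$ for all $t$, they are not successive extensions of line bundles. So the exception in Theorem \ref{thm:main} occurs in every dimension $n\ges3$.


\section{Two examples (Can the statement be strengthened?)}\label{sct:examples}

First we show that the bound $\dim Y_s\ges2$ is optimal, however ample $\cN$ may be.

\begin{example}
Let $X=\PP^n$, $n\ges2$, and let $\cN=\cG(1)$, with $\cG$ globally generated of rank $n-1$. The general zero locus $C$ is a smooth curve, which meets a fixed hyperplane $D$ transversally in $d=\deg C$ points $x_1,\ldots,x_d$. Consider the vector bundle
$$\sV:=\Ker\bigl(\Gamma(D,\cO_D(d))\otimes\cO_X\to\cO_D(d)\bigr).$$
Its rank is $r\ges2$, and we have $c_1(\sV)=-1$ and $\Gamma(X,\sV)=0$. So it does not split, and it is not a successive extension of line bundles. On the other hand, the evaluations at $x_1,\ldots,x_d$ are linearly independent on $\Gamma(D,\cO_D(d))$. Therefore
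$$\sV_C\cong\cO_C(-x_1)\oplus\ldots\oplus\cO_C(-x_d)\oplus\cO_C^{\oplus(r-d)}.$$
\end{example}

Next we show that `successive extension' cannot be replaced by `direct sum'. This possibility was left open in \cite[Section 4]{h1}.

\begin{example}
Let $X=\PP^1\times\PP^{n-1}$, $n\ges3$, and $\cN=\cO(d,d)$, with $d\ges n-1$. The general $Y_s$ is finite over $\PP^{n-1}$, because $d+1$ general forms on $\PP^{n-1}$ have no common zero. So $\cO(0,1)$ is ample on $Y_s$. Take $\cL:=\cO(-2,t)$, with $t>0$ so large that $H^1(Y_s,\cL_{Y_s})=0$ for one, hence for the general, section $s$. A non-zero form
$$f\in\Gamma(\PP^{n-1},\cO(t))\cong H^1(X,\cL)$$
defines an extension $0\to\cL\to\sV\to\cO_X\to0$, which splits along the general $Y_s$. The restriction of $\sV$ to $\PP^1\times\{x\}$ is $\cO(-1)^{\oplus2}$ if $f(x)\neq0$, and $\cO(-2)\oplus\cO$ if $f(x)=0$. A direct sum of line bundles has the same splitting type on all these lines, so $\sV$ does not split.
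\end{example}


\end{document}
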